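\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Nonlinear integrate-and-fire networks]{Classical solutions and uniqueness for the nonlinear Fokker--Planck equation of neural networks, before and after blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Wang, Zhang and Zhou proved that the density of a single leaky integrate-and-fire neuron, started away from the threshold, is a classical solution of a linear Fokker--Planck equation. We extend this theorem to the nonlinear model, in which the drift and the diffusion depend on the firing rate. The initial law may be any probability measure satisfying a nearly sharp condition at the threshold. For all parameters and all initial laws, we show that a weak solution is unique and is the law of the process. For excitatory networks with constant diffusion and coupling smaller than the reset gap, we go past blow-up: the physical solution is unique for all time, and it is classical outside a countable set of times.
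\end{abstract}

\maketitle

\section{Introduction}

The noisy leaky integrate-and-fire model describes a large network through the membrane potential $X_t$ of one typical neuron; see the survey \cite{CR}. The potential diffuses below a threshold. On reaching it, the neuron fires and restarts from a reset value. After an affine change of voltage, the threshold is $1$ and the reset value is $0$. The network acts on the neuron through the mean firing rate $N$, by means of the coefficients
\[
h(x,N)=b_0-x+bN,\qquad a(N)=a_0+a_1N,\qquad b_0,b\in\R,\quad a_0>0,\quad a_1\ge0 .
\]
It is excitatory if $b>0$ and inhibitory if $b<0$. If $M_t$ counts the firings up to time $t$, the model is
\begin{equation}\label{sde}
dX_t=h(X_t,N(t))\,dt+\sqrt{2a(N(t))}\,dB_t-dM_t,\qquad \EE M_t=\int_0^tN(s)\,ds,\qquad X_0\sim\nu .
\end{equation}
The density $f(x,t)$ of $X_t$ is expected to solve
\begin{equation}\label{pde}
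\left\{
\begin{aligned}
&f_t+\big(h(x,N)f\big)_x-a(N)f_{xx}=0,\qquad x\in(-\infty,0)\cup(0,1),\\
&f(0^-,t)=f(0^+,t),\qquad f(1,t)=f(-\infty,t)=0,\\
&a(N)\big(f_x(0^-,t)-f_x(0^+,t)\big)=N(t)=-a(N)f_x(1^-,t).
\end{aligned}
\right.
\end{equation}

Liu, Wang, Zhang and Zhou \cite{LWZZ} proved that it does, in the classical sense, when $b=b_0=a_1=0$ and $\nu$ is a point mass or has a continuous density with compact support below the threshold. They left three matters open: coefficients depending on $N$, initial laws reaching the threshold, and weak--strong uniqueness.

Much is known about the nonlinear model with regular data. Weak solutions were introduced in \cite{CCP}, where they were shown to blow up when $b>0$. For $a_1=0$ and $C^1$ data vanishing at the threshold, a unique classical solution exists up to blow-up, and globally if $b\le0$ \cite{CGGS}; see \cite{CPSS,GC} for long-time results. For small $b>0$ and point masses, \cite{DIRT1} solves \eqref{sde} globally, with uniqueness among continuous rates. The case $a_1>0$ is solved for regular data in \cite{DZ} by a change of clock, an idea also found in \cite{TW}.

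For $a_1=0$ and $0<b<1$, Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT2} continued the process past blow-up as a \emph{physical solution}, in which a positive fraction of the neurons may fire at once. They obtained such solutions as limit points of finite networks and left their uniqueness open. Another continuation is given in \cite{DPSZ}. The recent paper \cite{HPRS}, which proves well-posedness when spikes are transmitted gradually, lists uniqueness after blow-up as an open problem.

Without the leak and the reset, the excitatory model is the supercooled Stefan problem. Its solvability was studied by Fasano and Primicerio \cite{FP1,FP2}, and the uniqueness and regularity of its physical solutions in \cite{HLS,DNS,MS,Mu,BH}. Those results do not cover \eqref{pde}. The leak ties the equation to the position of the free boundary, and the reset adds a source as rough as the speed of that boundary.

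Our goal is to answer the three questions of \cite{LWZZ} and to carry the link between \eqref{sde} and \eqref{pde} through blow-up. The main step concerns the case $a_1=0$. In the variable $z=1-x$, with density $p$, we work with $q=\one_{(0,1)}-bp$. In the equation for $q$ the feedback, the outflow and the reset combine into a single transport term, which a moving frame removes. A weighted second primitive of $q$ then solves an equation of obstacle type, and an $L^1$ estimate gives uniqueness. A combination of the first two primitives is a strict supersolution, which bounds the firing rate and excludes jumps.

Several tools are borrowed. The expansion in the number of firings is that of \cite{LWZZ}, and the Volterra equation for the flux is that of \cite{CGGS}. For the Stefan problem, the use of primitives and of an obstacle problem is classical (see \cite{FP1,FP2} and the references in \cite{Mu}), and large exponential weights appear in \cite{BH}. Truncating the feedback and counting oscillations near the boundary are ideas from \cite{DNS,Mu}.

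Some cases remain open. We treat only a linear leak, and we go past blow-up only for $a_1=0$ and $0<b<1$. Uniqueness of physical solutions, unlike that of weak solutions, is proved under a condition on $\nu$. We do not compare physical solutions with the solutions of \cite{DPSZ}.

Section \ref{sec2} states the results and constructs the process. Section \ref{sec3} proves existence and uniqueness up to blow-up. Section \ref{sec4} treats physical and weak solutions. The constant $C$ may change from line to line.

\section{Preliminaries and Main Results}\label{sec2}

\subsection{Main Results}

Throughout, $\nu$ is a probability measure on $(-\infty,1)$. No density and no moments are assumed. In \eqref{sde} on $[0,T]$ we require only $0\le N\in L^1(0,T)$. The firing times are $T_1<T_2<\cdots$.

We call $(f,N)$ a \emph{classical solution} on an open set $O$ of times if:
\begin{itemize}
\item $N\in C^\infty(O)$;
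\item $f$ is continuous on $(-\infty,1]\times O$ and smooth for $x\ne0,1$;
\item the limits $f_x(0^\pm,t)$ and $f_x(1^-,t)$ exist, and $f_x(-\infty,t)=0$;
\item \eqref{pde} holds pointwise for $t\in O$.
\end{itemize}

Let $\Gamma(y,t)=(4\pi t)^{-1/2}e^{-y^2/4t}$. We measure the mass near the threshold by
\[
F_\nu(z)=\nu([1-z,1)),\qquad G_\nu(z)=z-bF_\nu(z),\qquad
\ell(\nu)=\limsup_{t\to0^+}\int\frac{1-x}{t}\,\Gamma(1-x,t)\,\nu(dx).
\]
If $\nu$ has a density equivalent to $\alpha(1-x)$ near $1$, then $\ell(\nu)=\alpha$. For $a_1=0$ the relevant condition is
\begin{equation}\label{S}\tag{S}
G_\nu(z)>0\ \text{ for small }z>0,\qquad\text{and}\qquad \int_0^zG_\nu=o\big(G_\nu(z)\big)\ \text{ as }z\to0^+ .
\end{equation}
It holds if $\limsup_{z\to0}bF_\nu(z)/z<1$. It also holds if $G_\nu$ is positive and nondecreasing near $0$, and so for every $\nu$ when $b\le0$.

\begin{theorem}\label{thm1}
\begin{itemize}
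\item[(i)] Suppose that $a_1=0$ and \eqref{S} holds, or that $a_1>0$ and $a_1\ell(\nu)<1$. Then for some $T>0$ problem \eqref{sde} has a solution on $[0,T]$, unique in law. Its density is a classical solution of \eqref{pde} on $(0,T)$ and tends narrowly to $\nu$ as $t\to0^+$. The rate $N$ is the sum of the densities of the $T_j$. If $\ell(\nu)=0$, then $N(0^+)=0$.
\item[(ii)] If $a_1=0$ and $b\le0$, these conclusions hold for every $\nu$ and every $T$.
\item[(iii)] Suppose that $a_1=0$ and $G_\nu\le0$ near $0$, or that $a_1>0$ and $a_1\ell(\nu)>1$. Then \eqref{sde} has no solution on any interval $[0,T]$.
\end{itemize}
\end{theorem}

The case $b=b_0=a_1=0$, $a_0=1$, $\nu=\delta_0$ gives \cite[Theorem 1]{LWZZ}. When $a_1=0$ and $G_\nu$ is monotone near $0$, parts (i) and (iii) show that \eqref{S} is necessary and sufficient.

Next let $a_1=0$ and $b>0$. Following \cite{DIRT2}, a \emph{physical solution} consists of a nondecreasing c\`adl\`ag function $e$, with $e(0)=0$ and $b\Delta e<1$, and a process with $X_0\sim\nu$ such that
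\[
dX_t=(b_0-X_t)\,dt+b\,de(t)+\sqrt{2a_0}\,dB_t-dM_t,\qquad e(t)=\EE M_t .
\]
Here $M$ counts the times at which $X_{t-}+b\Delta e(t)\ge1$. At each discontinuity of $e$ one requires
\begin{equation}\label{rule}
b\Delta e(t)=\inf\{z>0:\ b\,\PP(X_{t-}\ge1-z)<z\}.
\end{equation}
For $b<1$ the bound $b\Delta e<1$ is automatic.

\begin{theorem}\label{thm2}
Let $a_1=0$ and $0<b<1$, and let $\nu$ satisfy \eqref{S}. There is a physical solution on $[0,\infty)$, and it is unique in law. Outside a closed countable set of times, its density and $N=e'$ form a classical solution of \eqref{pde}.
\end{theorem}

\begin{remark}
Every law supported away from the threshold satisfies \eqref{S}. Hence, for a linear leak, the limit points of finite networks found in \cite{DIRT2} all coincide.
\end{remark}

A \emph{weak solution} on $[0,T]$ consists of $0\le N\in L^1(0,T)$ and a measurable family of probability measures $\mu_t$ on $(-\infty,1]$ such that, for all $t\le T$ and $\phi\in C_c^\infty(\R)$,
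\[
\langle\mu_t,\phi\rangle=\langle\nu,\phi\rangle+\int_0^t\Big[\big\langle\mu_s,h(\cdot,N)\phi'+a(N)\phi''\big\rangle+N(s)\big(\phi(0)-\phi(1)\big)\Big]ds .
\]
This class contains the weak solutions of \cite{CCP,LWZZ}.

\begin{theorem}\label{thm3}
For all $b_0,b\in\R$, $a_0>0$, $a_1\ge0$ and every $\nu$, there is at most one weak solution on $[0,T]$. If it exists, it is the law of a solution of \eqref{sde}, and it is classical outside a relatively closed set $\Sigma\subset(0,T)$ of Hausdorff dimension zero. The set $\Sigma$ is countable if $a_1=0$, and empty if in addition $b\le0$.
\end{theorem}

\subsection{Construction of the Process}\label{constr}

We first normalise the diffusion. Put $Z=1-X$ and $c=1-b_0$. As in \cite{DZ,TW}, use the clock $s=\int_0^ta(N)$. The firing rate in this clock is $n=N/a(N)$, and $dt/ds=(1-a_1n)/a_0$.

From now on we call the new time $t$, and we write $\nu$ and $\mu_t$ for the laws of $Z_0$ and $Z_t$. We also set $e(t)=\EE M_t$ and $F(t,z)=\mu_t([0,z])$. Problem \eqref{sde} becomes
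\begin{gather}
dZ_t=-\big(k(t)Z_t+\beta(t)\big)dt+\sqrt2\,dB_t+dM_t,\label{red}\\
k=\frac{1-a_1n}{a_0}\ge0,\qquad \beta=bn-ck,\qquad e(t)=\int_0^tn .\label{coupling}
\end{gather}
The weak formulation becomes
\begin{equation}\label{weak}
\langle\mu_t,\phi\rangle=\langle\nu,\phi\rangle+\int_0^t\Big[\big\langle\mu_s,\phi''-(kz+\beta)\phi'\big\rangle+n(s)\big(\phi(1)-\phi(0)\big)\Big]ds .
\end{equation}
The change of clock can be undone whenever $a_1n<1$ almost everywhere, and it is smooth where $n$ is smooth and $a_1n<1$. For $a_1=0$ it is a dilation and $k=1/a_0$ is constant. In that case we put $\Lambda=be$, and both \eqref{sde} and physical solutions satisfy
\begin{equation}\label{redphys}
dZ_t=-k(Z_t-c)\,dt-d\Lambda(t)+\sqrt2\,dB_t+dM_t,\qquad \Lambda(t)=b\,\EE M_t .
\end{equation}

To construct the process for given coefficients, let $k\ge0$ be bounded and measurable. Let $A(t)=\int_0^t\beta$ with $\beta\in L^1$ in the case of \eqref{red}, and $A(t)=\Lambda(t)-ckt$ in the case of \eqref{redphys}. Define
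\[
r(t)=\exp\int_0^tk,\qquad \sigma(t)=\int_0^tr^2,\qquad \gamma(t)=\int_{(0,t]}r\,dA,\qquad \xi_t=\sqrt2\int_0^tr\,dB .
\]
In the clock $\sigma$, the process $\xi$ is a Brownian motion with generator $\partial_{yy}$. We call a function of $(t,y)$ \emph{caloric} if it solves $u_\sigma=u_{yy}$.

Let $Y$ start at $Z_0$, independent of $B$, and follow the increments of $\xi$. Each time that $Y_{t-}\le\gamma(t)$, increase $Y$ by $r(t)$ and $M$ by one. Then $Z=(Y-\gamma)/r$ is the required process. A firing at time $t$ puts $Y_t$ in
\begin{equation}\label{land}
[\gamma(t-)+r(t),\ \gamma(t)+r(t)],
\end{equation}
which lies strictly above $\gamma(t)$. Firings cannot accumulate, because $\xi$ and $\gamma$ have left limits. The process is strong Markov and $Z_t>0$. Solutions of the nonlinear problems can therefore be restarted at any time and concatenated.

\subsection{Properties of the Process and the Renewal Identity}

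Let $R(s,\cdot)$ be the law of the next firing time of a neuron placed at $z=1$ at time $s$. If $\gamma$ is continuous, Lemma \ref{app} in the Appendix gives $R(s,[0,T])\le\rho<1$ for all $s\le T$. In particular $e$ is finite.

\begin{proposition}\label{ident}
Let $0\le k\in L^\infty(0,T)$ and $\beta\in L^1(0,T)$ be given, and let $Z$ solve \eqref{red}.
\begin{itemize}
\item[(i)] If $e$ is absolutely continuous, the law of $Z$ and $n=e'$ satisfy \eqref{weak}.
\item[(ii)] Let $n\in L^1(0,T)$, and let $\mu_t$ be signed measures on $[0,\infty)$ with mass one and uniformly bounded variation. If \eqref{weak} holds, then $\mu_t$ is the law of $Z_t$ and
\begin{equation}\label{renewal}
e(t)=\int_0^tn=\PP(T_1\le t)+\int_0^tR(s,[0,t])\,n(s)\,ds .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is It\^o's formula, since each firing changes $\phi(Z)$ by $\phi(1)-\phi(0)$.

For (ii), fix $t$, $\phi\in C_c^\infty(\R)$ and $\ep>0$. Let $\bar Z$ be the diffusion without resets, and put
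\[
\psi_\ep(s,z)=\EE\Big[\phi(\bar Z_t);\ \min_{[s,t]}\bar Z>-\ep\ \Big|\ \bar Z_s=z\Big].
\]
Then $\psi_\ep(s,z)=\Psi(\sigma(s),r(s)z+\gamma(s))$, where $\Psi$ is an expectation for Brownian motion killed on the continuous curve $\gamma-\ep r$. Above that curve, $\Psi$ is smooth up to the final time and $\Psi_\sigma+\Psi_{yy}=0$. Together with its derivatives, it has Gaussian decay as $y\to\infty$. Hence $\psi_\ep$ is smooth in $z$ and absolutely continuous in $s$ on a neighbourhood of $\{z\ge0\}$, and there
\[
\partial_s\psi_\ep+\partial_{zz}\psi_\ep-(kz+\beta)\partial_z\psi_\ep=0 .
\]
A cut-off in $z$ and Riemann sums in $s$ extend \eqref{weak} to this test function. We obtain
\[
\langle\mu_t,\phi\rangle=\langle\nu,\psi_\ep(0,\cdot)\rangle+\int_0^t\big[\psi_\ep(s,1)-\psi_\ep(s,0)\big]n(s)\,ds .
\]
Let $\ep\to0$. For $z>0$ we have $\psi_\ep\to\psi_0$ by Lemma \ref{app}. If $\gamma$ is differentiable at $s$, a Brownian motion started at $\gamma(s)$ goes below $\gamma$ immediately. So $\psi_\ep(s,0)\to0$ for almost every $s$, and
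\begin{equation}\label{lastreset}
\langle\mu_t,\phi\rangle=\langle\nu,\psi_0(0,\cdot)\rangle+\int_0^t\psi_0(s,1)\,n(s)\,ds .
\end{equation}
Letting $\phi\uparrow1$ gives the second equality in \eqref{renewal}. Since $\rho<1$, iterating it gives $n\,dt=\sum_{j\ge1}\PP(T_j\in dt)$, which is the first equality. By the strong Markov property, the right side of \eqref{lastreset} is then $\sum_{j\ge0}\EE[\phi(Z_t);M_t=j]$.
\end{proof}

Thus weak solutions are exactly the laws of solutions of \eqref{sde}. The next two lemmas say that mass near the threshold must fire. The second is an analogue of \cite[Proposition 1.2]{HLS}.

\begin{lemma}\label{lower}
Suppose that $k\le L$ and that $A(t)+Lt$ is nondecreasing. There is $c_0=c_0(L)>0$ such that $e(t+\tau)-e(t)\ge c_0F(t,\sqrt\tau)$ for $0<\tau\le1$.
\end{lemma}

\begin{proof}
By restarting, take $t=0$. We have $\gamma(\tau)\ge-C\tau$ and $\sigma(\tau)\ge\tau$. A neuron with $Z_0\le\sqrt\tau$ fires by time $\tau$ if $\xi_\tau\le-(1+C)\sqrt\tau$, and the probability of this event is bounded below.
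\end{proof}

\begin{lemma}\label{nostart}
If $G_\nu\le0$ on some interval $[0,z_1]$, $z_1>0$, then \eqref{redphys} has no solution with $\Lambda(0^+)=0$.
\end{lemma}

\begin{proof}
Here $b>0$, and $bF_\nu(z)\ge\min(z,z_1)$ for all real $z$. Suppose that a solution exists, and take $t\le1$ with $\Lambda(t)\le z_1/2$. Let $s<s'\le t$. Both $\gamma(s)$ and $\gamma(s')$ are at least $\Lambda(s)-Ct$, so
\[
\Lambda(s')\ge b\,\PP(T_1\le s')\ge\EE\min\big(z_1,\ \Lambda(s)-Ct+\max(-\xi_s,-\xi_{s'})\big).
\]
Removing the truncation at $z_1$ costs at most $Ct$, since $\EE\xi_s^2+\EE\xi_{s'}^2\le Ct$. Also $\EE\max(-\xi_s,-\xi_{s'})=\frac12\EE|\xi_{s'}-\xi_s|\ge\frac12\sqrt{s'-s}$. Thus
\[
\Lambda(s')-\Lambda(s)\ge\tfrac12\sqrt{s'-s}-Ct .
\]
Summing over $m$ equal subintervals gives $\Lambda(t)\ge\frac12\sqrt{mt}-Cmt$. Take $m=\lfloor1/(16C^2t)\rfloor$ and let $t\to0$. Then $\Lambda(0^+)\ge1/(16C)$, a contradiction.
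\end{proof}

\section{Classical Solutions}\label{sec3}

We first study the linear problem with bounded coefficients. We then truncate the feedback and remove the truncation by a barrier. Uniqueness and the proof of Theorem \ref{thm1} close the section.

\subsection{Solutions with Bounded Coefficients}

The transition density of the diffusion without resets is
\[
P(s,z';t,z)=r(t)\,\Gamma\big(r(t)z+\gamma(t)-r(s)z'-\gamma(s),\ \sigma(t)-\sigma(s)\big).
\]
Put $J(s,z';t)=2\partial_zP(s,z';t,0)$. Let $n_*(t)=\int\frac zt\Gamma(z,t)\,\nu(dz)$ be the density of $T_1$ for $k=\beta=0$, so that $\ell(\nu)=\limsup_{t\to0}n_*(t)$.

\begin{proposition}\label{linear}
Let $0\le k\le L$ and $|\beta|\le L$ on $[0,T]$. Then $e$ is absolutely continuous, and $n=e'$ has the following properties.
\begin{itemize}
\item[(i)] It is locally $\frac12$-H\"older on $(0,T]$. For fixed $L$, $T$ and $\nu$, the map $(k,\beta)\mapsto n$ is continuous in $L^1$ and has relatively compact range in $L^1$.
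\item[(ii)] For $t>0$ the law $\mu_t$ has the jointly continuous density
\begin{equation}\label{duhamel}
p(t,z)=\int P(0,z';t,z)\,\nu(dz')+\int_0^t\big[P(s,1;t,z)-P(s,0;t,z)\big]n(s)\,ds .
\end{equation}
Both $p$ and $p_z$ vanish at $z=\infty$, and
\[
p(t,0)=0,\qquad p_z(t,0^+)=n(t)=p_z(t,1^-)-p_z(t,1^+).
\]
\item[(iii)] If $F_\nu(z)\le Cz^2$, then $n$ is bounded and $|n(t)-n_*(t)|\le C\sqrt t$. Moreover, for two pairs of coefficients and small $t$,
\[
\|n^1-n^2\|_{L^\infty(0,t)}\le C\sqrt t\;\delta,\qquad \delta=\|k^1-k^2\|_{L^\infty(0,t)}+\|\beta^1-\beta^2\|_{L^\infty(0,t)} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a Volterra equation.} Write $\tau=t-s$. We have $1\le r\le C$, $\tau\le\sigma(t)-\sigma(s)\le C\tau$ and $|\gamma(t)-\gamma(s)|\le C\tau$. Differentiating the Gaussian gives, for $z\ge0$,
\begin{equation}\label{Jest}
|J(s,z;t)|+\tau|\partial_tJ(s,z;t)|\le C(z+\tau)\tau^{-3/2}e^{-z^2/C\tau}.
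\end{equation}
For the moment, define $n$ by
\begin{equation}\label{volterra}
n(t)=n_0(t)+\int_0^t\big[J(s,1;t)-J(s,0;t)\big]n(s)\,ds,\qquad n_0(t)=\int J(0,z;t)\,\nu(dz).
\end{equation}
By \eqref{Jest}, $|n_0|\le C/t$ and $|n_0'|\le C/t^2$. Also $|n_0|$ has a majorant depending only on $L,T,\nu$, whose integral is bounded independently of $\nu$. The kernel of \eqref{volterra} is $O(\tau^{-1/2})$, and hence so is its resolvent. So there is a unique solution $n\in L^1$. It satisfies $|n|\le C/t$ and has a majorant of the same kind.

The $t$-derivative of the kernel is $O(\tau^{-3/2})$, and $\int_0^T\min(\tau^{-1/2},\ep\tau^{-3/2})\,d\tau\le C\sqrt\ep$. Thus $n$ is locally $\frac12$-H\"older, uniformly in the coefficients. With the majorant this gives compactness in $L^1$. If the coefficients converge in $L^1$, then $r,\sigma,\gamma$ converge uniformly, and every limit point of the solutions solves the limiting equation \eqref{volterra}. This gives continuity.

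\emph{Step 2: identification.} Define $p$ on the whole line by \eqref{duhamel}. It is continuous for $t>0$, has integral one, and satisfies \eqref{weak}. Both $p$ and $p_z$ vanish at infinity by dominated convergence.

We use the jump relation for a heat potential with continuous density on a Lipschitz curve \cite[p.~217]{Fr}. In our variables it states that, for $z'\in\{0,1\}$,
\[
\lim_{z\to z'\pm}\partial_z\int_0^tP(s,z';t,z)n(s)\,ds=\mp\tfrac12n(t)+\int_0^t\partial_zP(s,z';t,z')n(s)\,ds .
\]
With \eqref{volterra} this gives $p_z(t,0^-)=0$ and $p_z(t,0^+)=n(t)=p_z(t,1^-)-p_z(t,1^+)$.

We claim that $p=0$ for $z\le0$. By linearity it suffices to take $\nu$ to be a point mass. Then $n$ is bounded. On $z<0$, the functions $p$ and $p_z$ are bounded with Gaussian tails, and $p(t,\cdot)\to0$ in $L^2$ as $t\to0$. The Neumann condition and the trace inequality give
\[
\frac d{dt}\int_{-\infty}^0p^2=-2\int_{-\infty}^0p_z^2+k\int_{-\infty}^0p^2+\beta\,p(t,0)^2\le C\int_{-\infty}^0p^2 ,
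\]
and the claim follows. By Proposition \ref{ident}, $p$ is the density of $Z_t$ and $n=e'$. This proves (i) and (ii).

\emph{Step 3: stability.} If $F_\nu(z)\le Cz^2$, then $\int e^{-z^2/Ct}\nu(dz)\le C't$. So $n_0$ and $n$ are bounded, and $|n-n_0|\le C\sqrt t$.

Join the two pairs of coefficients by a segment. Along it, the derivatives of
\[
r(t),\qquad \sigma(t)-\sigma(s),\qquad \gamma(t)-\gamma(s)-r(s)z
\]
are at most $C\delta t$, $C\delta t\tau$ and $C\delta(\tau+tz)$ respectively. Therefore
\[
|J^1(s,z;t)-J^2(s,z;t)|\le C\delta\,(\tau+tz)\,\tau^{-3/2}e^{-z^2/C\tau}.
\]
This is $O(\delta\tau^{-1/2})$ for $z\in\{0,1\}$, and for $s=0$ it gives $|n_0^1-n_0^2|\le C\delta\sqrt t$. Taking $k^2=\beta^2=0$ shows that $|n_0-n_*|\le C\sqrt t$. Finally, subtracting the equations \eqref{volterra} gives $\|n^1-n^2\|_\infty\le C\sqrt t\,(\delta+\|n^1-n^2\|_\infty)$ on $(0,t)$. This proves (iii).
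\end{proof}

By \eqref{duhamel}, $p=r\,u(t,rz+\gamma)$ with $u$ caloric for $z\ne0,1$. Away from these two points, $p$ is therefore $C^1$ in $t$ and smooth in $z$ when the coefficients are continuous, and smooth when they are smooth.

\begin{lemma}\label{smooth}
If a solution of \eqref{red}--\eqref{coupling} has $n$ locally bounded on an open interval, then $n$ is smooth there. On the part of this interval where $a_1n<1$, it yields a classical solution of \eqref{pde}.
\end{lemma}

\begin{proof}
After restarting inside the interval, Proposition \ref{linear} applies, and $n$ is locally H\"older. For $0<z<1$ we have $p_t=p_{zz}+(kz+\beta)p_z+kp$, and $p$ vanishes continuously at $z=0$. By boundary Schauder theory \cite[Chapter IV]{LSU}, if the coefficients lie in the parabolic class $C^{2\alpha,\alpha}$ with $2\alpha\notin\mathbb N$, then $p\in C^{2+2\alpha,1+\alpha}$ locally up to $z=0$. Thus $n\in C^\alpha_{\rm loc}$ implies $n=p_z(\cdot,0^+)\in C^{\alpha+1/2}_{\rm loc}$. Starting from $\alpha=1/4$ we get $n\in C^\infty$. Since $N=a(N)n$, Proposition \ref{linear}(ii) gives the conditions in \eqref{pde}.
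\end{proof}

\subsection{A Barrier for the Firing Rate}

Let $K>0$ with $a_1K<1$. The \emph{truncated problem} is \eqref{red} with
\[
k=(1-a_1I)/a_0,\qquad\beta=bI-ck,\qquad I=\min(n,K),\qquad n=e' .
\]
It has a solution on $[0,1]$. Indeed, by Proposition \ref{linear}(i), Schauder's fixed point theorem applies to $I\mapsto\min(n,K)$ on $\{I\in L^1:0\le I\le K\}$. The fixed point is continuous on $(0,1]$.

\begin{proposition}\label{exist1}
If $\ell(\nu)<\infty$ and $a_1\ell(\nu)<1$, then \eqref{red}--\eqref{coupling} has a solution on some $[0,T]$ with $n$ bounded, $a_1\sup n<1$ and $\limsup_{t\to0}n(t)=\ell(\nu)$.
\end{proposition}

\begin{proof}
As in Lemma \ref{lower}, $c_0F_\nu(z)\le\int_0^{z^2}n_*\le Cz^2$ for small $z$. Choose $K>\ell(\nu)$ with $a_1K<1$. By Proposition \ref{linear}(iii), the truncated solution has $\limsup_{t\to0}n=\ell(\nu)$. So $I=n$ for a positive time.
\end{proof}

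Now let $a_1=0$, so that $k$ is constant. Put $\kappa=2+k|c|$, $b^+=\max(b,0)$, and
\[
G(t,z)=z-b^+F(t,z),\qquad V(t,z)=\int_0^zG(t,z')\,dz',\qquad H=G-\kappa V .
\]
Equivalently,
\begin{equation}\label{Hlsc}
H(t,z)=z-\frac{\kappa z^2}2-b^+\int_{[0,z]}\big(1-\kappa(z-z')\big)\,\mu_t(dz').
\end{equation}
This expression is lower semicontinuous in $(z,\mu_t)$ for narrow convergence.

\begin{lemma}\label{barrier}
Let $\cP=\partial_t-\partial_{zz}-(kz+\beta)\partial_z$. There is $z_0\in(0,\frac14]$, depending only on $b,c,k$, such that every truncated solution satisfies $\cP H\ge1$ for $t>0$ and $0<z\le z_0$.
\end{lemma}

\begin{proof}
Integrating \eqref{weak} once and twice in $z$ gives, for $0<z<1$,
\[
F_t=p_z+(kz+\beta)p-n,\qquad \partial_t\int_0^zF=p+\int_0^z(kz'+\beta)p\,dz'-nz .
\]
Put $\jmath=b^+n-bI$, which is nonnegative because $0\le I\le n$. Then
\[
\cP G=\jmath-k(z-c),\qquad \cP V=-1+\jmath z-k\big(V+\tfrac12z^2-cz\big).
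\]
Hence
\begin{equation}\label{PH}
\cP H=\jmath\,(1-\kappa z)+(\kappa+kc)-kz+\kappa k\big(V+\tfrac12z^2-cz\big).
\end{equation}
Since $\kappa+kc\ge2$ and $|V|\le(1+b^+)z$, this is at least $1$ for small $z$.
\end{proof}

If \eqref{S} holds, we decrease $z_0$ so that
\begin{equation}\label{H0}
H(0,z)>0\qquad\text{for }0<z\le z_0 .
\end{equation}
For $b\le0$ we have $H=z-\kappa z^2/2$, and $z_0$ does not depend on $\nu$.

\begin{proposition}\label{exist2}
Let $a_1=0$ and assume \eqref{S}. Then \eqref{red}--\eqref{coupling} has a solution on some $[0,T_0]$ with $n(t)\le Ct^{-3/2}$. If $b\le0$, then $T_0$ does not depend on $\nu$.
\end{proposition}

\begin{proof}
We estimate the truncated solutions uniformly in $K$.

\emph{Step 1: few firings in short time.} For $s\le s'\le t$ we have
\begin{equation}\label{gammaup}
\gamma(s')-\gamma(s)\le e^{kt}\big(b^+e(t)+k|c|t\big).
\end{equation}
Put $\zeta_t=k|c|te^{kt}+2\max_{s\le t}|\xi_s|$. A neuron located at $z$ at some time in $[0,t]$ can fire by time $t$ only if $z\le e^{kt}b^+e(t)+\zeta_t$. So \eqref{renewal} gives
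\begin{equation}\label{ebound}
e(t)\le\EE F_\nu\big(e^{kt}b^+e(t)+\zeta_t\big)+e(t)\,\PP\big(e^{kt}b^+e(t)+\zeta_t\ge1\big).
\end{equation}
For small $\ep>0$ we have $b^+\ep<1$ and, by \eqref{S}, $F_\nu(b^+\ep)<\ep$. If $e(t)$ is replaced by $\ep$, the right side of \eqref{ebound} tends to $F_\nu(b^+\ep)$ as $t\to0$. So the continuous function $e$ cannot reach $\ep$ before a time $t_\ep>0$ independent of $K$. Thus
\begin{equation}\label{unif}
e(t)\to0\quad\text{as }t\to0,\text{ uniformly in }K .
\end{equation}
By \eqref{weak}, $\mu_t\to\nu$ narrowly, also uniformly in $K$.

Using \eqref{Hlsc} and \eqref{H0}, choose $T_0$ independent of $K$ such that for $t\le T_0$
\[
e(t)\le2,\qquad e^{kt}\big(\tfrac14+b^+e(t)+k|c|t\big)\le\tfrac12,\qquad H(t,z_0)\ge\tfrac12H(0,z_0).
\]
For $b\le0$ the last two conditions do not involve $\nu$, and by \eqref{ebound} the first holds once $\PP(\zeta_t\ge1)\le\frac12$. So in that case $T_0$ is independent of $\nu$.

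\emph{Step 2: comparison.} For $z\le z_0$ and $s<t\le T_0$, the spatial argument of $\Gamma$ in $P(s,1;t,z)$ is at most $-\frac12$, by \eqref{gammaup}. So $P(s,1;t,z)\le C$. Dropping the negative term in \eqref{duhamel} gives $p\le Ct^{-1/2}$ there. Since $\cP p=kp$, we get $\cP(t^{3/2}p)\le C$.

Let $\Phi=C_*H-t^{3/2}p$, with $C_*$ large and independent of $K$. Then $\cP\Phi>0$ for $0<z<z_0$, while $\Phi(t,0)=0$ and $\Phi(t,z_0)>0$. The lower limit of $\Phi$ at each point of $\{t=0\}$ is nonnegative, by \eqref{Hlsc} and \eqref{H0}. The maximum principle gives $\Phi\ge0$. As $H_z(t,0^+)=1$, differentiating at $z=0$ yields
\[
n(t)\le C_*t^{-3/2},\qquad 0<t\le T_0 .
\]

\emph{Step 3: removing the truncation.} By this bound and \eqref{unif}, the rates $n_K$ are uniformly integrable and $n_K-I_K\to0$ in $L^1$. Hence the functions $t\mapsto\langle\mu^K_t,\phi\rangle$ are equicontinuous.

The measures are also tight. Take $\phi_m=\phi(\cdot/m)$, with $\phi$ equal to $1$ on $[0,1]$ and nonincreasing on $[0,\infty)$. Then $-kz\phi_m'\ge0$, so \eqref{weak} gives $\langle\mu^K_t,\phi_m\rangle\ge\langle\nu,\phi_m\rangle-C/m$.

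Along a sequence $K\to\infty$, therefore, $n_K$ and $I_K$ converge weakly in $L^1$ to the same limit $n$, and $\langle\mu^K_t,\phi\rangle\to\langle\mu_t,\phi\rangle$ uniformly in $t$ for probability measures $\mu_t$. The limit satisfies \eqref{weak} with $\beta=bn-ck$. Proposition \ref{ident} completes the proof.
\end{proof}

\subsection{Uniqueness}

The next result assumes nothing about $\nu$, and it does not require $\Lambda$ to be absolutely continuous.

\begin{proposition}\label{unique}
For every $b\in\R$ and every $\nu$, problem \eqref{redphys} has at most one solution on $[0,T]$ with $\Lambda$ continuous.
\end{proposition}

\begin{proof}
The process is determined by $\Lambda$, so we may assume $b\ne0$. By restarting at the last time up to which two solutions agree, it suffices to prove agreement on some $[0,t_1]$ with $t_1>0$.

Consider one solution. Since $e$ is continuous, almost surely no firing occurs at a given time. Hence for $t>0$ the law $\mu_t$ is dominated by a mixture of Gaussians and has a density $p(t,\cdot)$, which we extend by zero. The support theorem for Brownian motion gives $e(t)>0$ and $F(t,z)>0$ for all $t,z>0$.

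\emph{Step 1: removing the firing rate.} Put
\[
\chi=\one_{(0,1)},\qquad q=\chi-bp,\qquad \mathcal Av=v_{zz}+k\big((z-c)v\big)_z .
\]
It\^o's formula for $Z+\Lambda$ gives
\begin{multline*}
\EE\phi(Z_t+\Lambda(t))=\langle\nu,\phi\rangle+\int_0^t\big\langle\mathcal Ap(s),\phi(\cdot+\Lambda(s))\big\rangle\,ds\\
+\int_0^t\big[\phi(1+\Lambda(s))-\phi(\Lambda(s))\big]\,de(s).
\end{multline*}
Since $b\,de=d\Lambda$, the last integral multiplied by $b$ equals $\int_0^1[\phi(z+\Lambda(t))-\phi(z)]\,dz$. Therefore, in distributions on the whole line,
\begin{equation}\label{Q}
\partial_t\big[q(t,y-\Lambda(t))\big]=-b\,(\mathcal Ap)(t,y-\Lambda(t)).
\end{equation}

Let $\eta(z)=e^{\kappa z}\one_{z>0}$, and let $\eta_1$ be its primitive vanishing for $z\le0$. Define
\[
w=\eta_1*q,\qquad W(t,y)=w(t,y-\Lambda(t)).
\]
The convolution is in space. It is defined because all supports are bounded on the left. The function $W$ is continuous, it vanishes for $y\le\Lambda(t)$, and $W(0,\cdot)$ depends only on $\nu$. Also $|w|+|w_z|\le Ce^{\kappa z}$. Since $\eta_1''=\delta_0+\kappa\eta$, we have
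\[
\mathcal Bv:=\eta_1*\mathcal Av=v+\eta*\big[(\kappa+k(z-c))v\big].
\]
With $z=y-\Lambda(t)$, equation \eqref{Q} becomes
\begin{equation}\label{Wt}
W_t=-b\,\mathcal Bp=\mathcal Bq-\mathcal B\chi .
\end{equation}

\emph{Step 2: positivity.} If $b<0$, then $q\ge\chi$, so $W(t,y)>0$ for all $y>\Lambda(t)$. Let $b>0$. The choice of $\kappa$ gives $\mathcal Bp\ge\eta*p\ge F$. For $y\le\Lambda(T)$ we have $W(T,y)=0$. Hence, for almost every $y\in(\Lambda(t),\Lambda(T))$,
\[
W(t,y)\ge b\int_t^TF(s,y-\Lambda(s))\,ds>0 .
\]

\emph{Step 3: an equation for $W$.} We have $w_z=\eta*q$ and $q=w_{zz}-\kappa w_z$. Since $z\eta=\eta*\eta$, we also have $\eta*(zq)=zw_z-w-\kappa\,\eta*w$. Moreover $\mathcal B\chi=\chi+\psi$, where $\psi$ is locally Lipschitz, vanishes for $z\le0$, and satisfies $|\psi'|\le Ce^{\kappa z}$. So \eqref{Wt} reads
\begin{equation}\label{obstacle}
W_t=W_{yy}+k(y-\Lambda-c)W_y-kW-k\kappa\,\eta*W-(\chi+\psi)(y-\Lambda).
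\end{equation}

\emph{Step 4: a weighted $L^1$ estimate.} Take two solutions, and put $U=W^1-W^2$ and $D=\Lambda^1-\Lambda^2$. Let $\lambda(t)=\lambda_0e^{kt}$ and $\omega(t,y)=e^{-\lambda(t)y}$, with $\lambda_0\ge\kappa+1$ to be fixed below. Choose $t_1$ so small that $|\Lambda^i|\le1/\lambda$ on $[0,t_1]$. If $b>0$, require also $\max_i\Lambda^i(t_1)\le\min_i\Lambda^i(T)$. By \eqref{obstacle},
\[
U_t=U_{yy}+k(y-\Lambda^1-c)U_y-kU-k\kappa\,\eta*U+S_1+S_2,
\]
where
\[
S_1=\chi(y-\Lambda^2)-\chi(y-\Lambda^1),\qquad S_2=-kDW^2_y+\psi(y-\Lambda^2)-\psi(y-\Lambda^1).
\]
We have $|S_2|\le C_1|D|e^{\kappa y}\one_{y\ge-1/\lambda}$, with $C_1$ depending only on $b,c,k$. Hence
\[
\int|S_2|\,\omega\,dy\le\frac{3C_1}{\lambda-\kappa}|D| .
\]
Suppose that $\Lambda^1(t)<\Lambda^2(t)$; the other case is symmetric. Then $S_1=-\one_{(\Lambda^1,\Lambda^2)}+\one_{(1+\Lambda^1,1+\Lambda^2)}$. On $(\Lambda^1,\Lambda^2)$ we have $U=W^1>0$ almost everywhere, by Step 2. Thus
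\[
\int\operatorname{sgn}(U)\,S_1\,\omega\,dy\le\big(-e^{-1}+e^{1-\lambda}\big)|D| .
\]
Fix $\lambda_0$ so large that these two bounds add up to at most $-|D|/4$.

The functions $U_t$ and $U_{yy}$ are integrable against $\omega$, because they are bounded by $C(1+|y|)e^{\kappa y}$ plus multiples of the translated densities. We may therefore apply the chain rule to $\sqrt{U^2+\ep^2}-\ep$, integrate against $\omega$, and let $\ep\to0$. The drift produces the unbounded term $k\lambda y\,\omega|U|$, which is cancelled by $\omega_t=-k\lambda y\,\omega$. Also $\int(\eta*|U|)\,\omega=(\lambda-\kappa)^{-1}\int|U|\,\omega$. For $t\le t_1$ we obtain
\[
\int|U(t)|\,\omega(t)\,dy+\frac14\int_0^t|D|\,ds\le C\int_0^t\!\!\int|U|\,\omega\,dy\,ds .
\]
Gronwall's lemma gives $U=0$, and then $D=0$, on $[0,t_1]$.
\end{proof}

\begin{proposition}\label{unique1}
For $a_1>0$ and every $\nu$, problem \eqref{sde} has at most one solution on $[0,T]$. If it has one, then $a_1\ell(\nu)\le1$.
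\end{proposition}

\begin{proof}
In the new clock $0\le n\le1/a_1$, so $k$ and $\beta$ are bounded. Lemma \ref{lower} gives $F_\nu(z)\le Cz^2$, and Proposition \ref{linear}(iii) applies. It shows that $\ell(\nu)=\limsup_{t\to0}n\le1/a_1$. For two solutions it gives $\|n^1-n^2\|_{L^\infty(0,t)}\le C\sqrt t\,\|n^1-n^2\|_{L^\infty(0,t)}$. So they agree for a short time and, by restarting, on their common interval. The original clock is determined by $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence in (i) follows from Propositions \ref{exist1} and \ref{exist2}. Uniqueness follows from Propositions \ref{unique} and \ref{unique1}, and regularity from Lemma \ref{smooth}. The initial condition holds because the paths are right-continuous. The formula for $N$ follows from $\EE M_t=\sum_j\PP(T_j\le t)$. If $\ell(\nu)=0$, the solution coincides near $t=0$ with that of Proposition \ref{exist1}, so $N(0^+)=0$.

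For (ii), the time $T_0$ of Proposition \ref{exist2} does not depend on the initial law. Restart at the multiples of $T_0/2$; the pieces agree on their overlaps by uniqueness. Part (iii) follows from Lemma \ref{nostart} and Proposition \ref{unique1}.
\end{proof}

\section{Solutions with Singular Times}\label{sec4}

\subsection{Physical Solution}

Let $a_1=0$ and $b>0$, and consider a physical solution on $[0,T]$, written in the form \eqref{redphys}. We show that \eqref{S} excludes jumps for a while, and then that \eqref{S} holds at every time in $(0,T)$.

We begin with the structure of the law. Fix $t_0<t^*\le T$. By the strong Markov property, for $t\ge t_0$ the law of $Y_t$ is that of Brownian motions in the clock $\sigma$, killed on $\{y\le\gamma\}$ and issued from the finite space-time measure
\begin{equation}\label{source}
\varrho=\delta_{t_0}\otimes\operatorname{Law}(Y_{t_0})+\sum_j\PP\big((T_j,Y_{T_j})\in\cdot\ ,\ t_0<T_j\le T\big).
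\end{equation}
Given $\ep>0$, take $t_0$ close to $t^*$. By \eqref{land}, the resets during $(t_0,t^*)$ then land above $\gamma(t^*-)+r(t^*)-\ep$. At distance $\ep$ or more below this level, $Y_t$ has a density $u(t,y)\le C(t-t_0)^{-1/2}$, which is caloric for $y>\gamma(t)$. A bounded caloric function on a cylinder is smooth, and analytic in space, up to the top. Consequently:
\begin{equation}\label{analytic}
\text{for $t>0$, the law of $Z_{t-}$ has a locally bounded density on $[0,1)$, analytic on $(0,1)$.}
\end{equation}
Write $G(t-,z)=z-b\,\PP(Z_{t-}\le z)$. Since $\Delta e(t)=\PP(Z_{t-}\le\Delta\Lambda(t))$, we have
\begin{equation}\label{shift}
G(t-,\Delta\Lambda(t))=0,\qquad G(t,z)=G(t-,z+\Delta\Lambda(t))\quad\text{for }0\le z<1-\Delta\Lambda(t).
\end{equation}

\begin{proposition}\label{nojump}
If $\nu$ satisfies \eqref{S}, then $\Lambda$ is continuous on $[0,t_1]$ for some $t_1>0$.
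\end{proposition}

\begin{proof}
\emph{Step 1: the barrier in the moving frame.} We record where the neurons have fired by setting
\[
\pi_t=\operatorname{Law}(Z_t+\Lambda(t))+\sum_j\PP\big(Z_{T_j-}+\Lambda(T_j-)\in\cdot\ ,\ T_j\le t\big).
\]
A firing sends $Z+\Lambda$ into $[1,\infty)$. So It\^o's formula gives
\begin{equation}\label{pi}
\partial_t\pi_t=(\mathcal A\mu_t)(\cdot-\Lambda(t))\quad\text{on }(-\infty,1),\qquad\pi_0=\nu ,
\end{equation}
and $\pi_t$ is vaguely continuous there. For $0\le y<1$ put
\[
\tilde G(t,y)=y-b\,\pi_t([0,y]),\qquad\tilde V=\int_0^y\tilde G,\qquad\tilde H=\tilde G-\kappa\tilde V .
\]
A firing at a continuity time $s$ of $\Lambda$ takes place at $y=\Lambda(s)$. These firings contribute to $b\pi_t$ the Lebesgue measure on the part of $[0,\Lambda(t)]$ outside the jump intervals $[\Lambda(s-),\Lambda(s)]$. By \eqref{shift}, each jump interval receives a mass equal to its length. Hence
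\[
\tilde G(t,y)=\begin{cases}-g(y),&y\le\Lambda(t),\\ G(t,y-\Lambda(t)),&y>\Lambda(t).\end{cases}
\]
Here $g(y)=-G(s-,y-\Lambda(s-))$ on the jump interval of time $s$, and $g=0$ elsewhere. The rule \eqref{rule} gives $g\ge0$. By \eqref{analytic}, $\pi_t$ has no atoms in $[0,1)$ for $t>0$. So $\tilde H$ is continuous for $t>0$ and lower semicontinuous at $t=0$.

For $z=y-\Lambda(t)>0$, integrating \eqref{pi} in $y$ gives
\[
\tilde G_t=-b\big[p_z+k(z-c)p\big],\qquad\tilde V_t=-b\Big[p+\int_0^zk(z'-c)p\,dz'\Big].
\]
It follows that $\tilde H_t-\tilde H_{yy}-k(z-c)\tilde H_y$ equals the right side of \eqref{PH} with $\jmath=0$. Thus
\begin{equation}\label{super}
\tilde H_t-\tilde H_{yy}-k(z-c)\tilde H_y\ge1\qquad\text{for }\Lambda(t)<y\le z_0 .
\end{equation}

\emph{Step 2: the maximum principle.} By \eqref{H0}, we can choose $t_1$ with $\Lambda(t_1)<z_0$ and $\tilde H(t,z_0)>0$ for $t\le t_1$. We claim that $\tilde H\ge0$ on the compact set
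\[
\{(t,y):\ 0\le t\le t_1,\ \Lambda(t-)\le y\le z_0\}.
\]
This holds for $t=0$ and for $y=z_0$. It also holds for $y=\Lambda(t-)$, where $\tilde G=0$ and $\tilde V\le0$. So a negative minimum would be attained at a point with $t>0$ and $\Lambda(t-)<y<z_0$. Since $\Lambda$ is nondecreasing, \eqref{super} holds in a small cylinder below this point. All its terms have left limits at time $t$, by the regularity of $u$ noted above. At the minimum, the left time derivative is nonpositive, $\tilde H_y=0$ and $\tilde H_{yy}\ge0$. This contradicts \eqref{super}.

\emph{Step 3: no jumps.} Each $y\in[0,\Lambda(t_1)]$ lies in $[\Lambda(t-),\Lambda(t)]$ for some $t\le t_1$. For this $t$, the inequality $\tilde H(t,y)\ge0$ reads $g(y)\le\kappa\int_0^yg$. So $g=0$ on $[0,\Lambda(t_1)]$ by Gronwall's lemma.

If $\Lambda$ jumped at some $t\le t_1$, then $G(t-,\cdot)$ would vanish on an interval. By \eqref{analytic} it would vanish on all of $[0,1)$. Then $\tilde H(t,z_0)=0$, contrary to the choice of $t_1$.
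\end{proof}

Call a time \emph{regular} if the solution is classical in a neighbourhood of it. Propositions \ref{nojump} and \ref{unique}, together with Theorem \ref{thm1}, show that for $t<T$:
\begin{equation}\label{local}
\begin{gathered}
\text{if $\mu_t$ satisfies \eqref{S}, then on some interval $(t,t+\ep)$ the solution}\\
\text{coincides with the classical solution started from $\mu_t$.}
\end{gathered}
\end{equation}
The monotone function $e$ is differentiable almost everywhere. At such a time Lemma \ref{lower} gives $F(t,z)=O(z^2)$, and so \eqref{S} holds. The regular times are therefore dense, whatever $\nu$ is.

We shall use Sturm's theorem in the following form \cite{Ma,An}. Let $v$ be continuous on a closed rectangle, caloric inside, and nonzero on the two lateral sides. Then the number of sign changes of $v(t,\cdot)$ is nonincreasing in $t$.

\begin{proposition}\label{monotone}
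For every $t^*\in(0,T]$, the function $G(t^*,\cdot)$ is monotone near $0$.
\end{proposition}

\begin{proof}
If $\Delta\Lambda(t^*)>0$, then $G(t^*,\cdot)$ is analytic at $0$ by \eqref{analytic} and \eqref{shift}, and the claim follows.

Suppose that $\Delta\Lambda(t^*)=0$, and put $\theta=1/(b\,r(t^*))$. Then
\[
G_z(t^*,z)=1-\theta^{-1}u\big(t^*,r(t^*)z+\gamma(t^*)\big).
\]
It suffices to show that $u(t^*,\cdot)-\theta$ changes sign finitely often to the right of $\gamma(t^*)$ and near it. By analyticity, either this function vanishes identically there, or $u(t^*,y^*)\ne\theta$ for some $y^*\in\gamma(t^*)+(\frac14,\frac12)$. Assume the latter.

Choose a regular time $t_0<t^*$ such that, on $[t_0,t^*]$, the oscillation of $\gamma$ is less than $\frac18$ and $u(\cdot,y^*)\ne\theta$. The function $u(t_0,\cdot)$ is continuous, vanishes for $y\le\gamma(t_0)$, and is analytic on $(\gamma(t_0),y^*]$. So $u(t_0,\cdot)-\theta$ has a finite number $m_0$ of sign changes on $(-\infty,y^*]$.

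Let $u^m$ be the density obtained from the same source \eqref{source} when killing is applied only at the times $t_0+i2^{-m}(t^*-t_0)$, $1\le i\le2^m$. A path that survives for every $m$ stays in $\{y\ge\gamma\}$, by right continuity. So Lemma \ref{app}(i) shows that $u^m(t,\cdot)$ decreases to $u(t,\cdot)$ almost everywhere.

Near the line $y=y^*$, the functions $u^m-u$ are caloric, uniformly bounded, and zero at time $t_0$. Hence they tend to zero uniformly on this line, and $u^m(\cdot,y^*)\ne\theta$ for large $m$. By comparison with Brownian motion without killing, we can also fix $y_*$ so negative that $u^m(\cdot,y_*)<\theta/2$ for all $m$.

We now count the sign changes of $u^m-\theta$ on $[y_*,y^*]$. At a killing time, this function is replaced by $-\theta$ on an interval with left endpoint $y_*$. It was already negative at $y_*$, so the count does not increase.

Between killing times the function is caloric, because all resets land above $y^*$. Its initial value has one discontinuity. Replace this by a linear ramp of width $\ep$ on its left, which leaves the count unchanged and, for small $\ep$, preserves the lateral signs. Apply Sturm's theorem and let $\ep\to0$. The number of sign changes is lower semicontinuous under pointwise limits, so again the count does not increase.

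Thus $u^m(t^*,\cdot)-\theta$ has at most $m_0$ sign changes. Letting $m\to\infty$ gives the same bound for $u(t^*,\cdot)-\theta$ on $(\gamma(t^*),y^*)$.
\end{proof}

\begin{proposition}\label{countable}
Let $b>0$, and let $\nu$ be arbitrary. For every physical solution on $[0,T]$ and every $t\in(0,T)$, the identity \eqref{rule} holds and $\mu_t$ satisfies \eqref{S}. The times in $(0,T)$ that are not regular form a relatively closed countable set.
\end{proposition}

\begin{proof}
By Lemma \ref{nostart}, applied after restarting at $t$, the function $G(t,\cdot)$ takes positive values arbitrarily close to $0$. At a continuity time this is \eqref{rule}, and at a jump time \eqref{rule} holds by definition. By Proposition \ref{monotone}, $G(t,\cdot)$ is then positive and nondecreasing near $0$, so \eqref{S} holds. By \eqref{local}, each non-regular time is the left endpoint of an interval of regular times. These intervals are disjoint, so there are countably many. The set of regular times is open by definition.
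\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Uniqueness.} Suppose that two physical solutions agree on $[0,t)$ and are defined beyond $t$. If $t>0$, they have the same law of $Z_{t-}$. By Proposition \ref{countable} they have the same jump at $t$, hence the same $\mu_t$, and $\mu_t$ satisfies \eqref{S}. If $t=0$, the last two statements hold by hypothesis. By \eqref{local} the solutions agree beyond $t$. So they agree on every common interval $[0,T)$.

\emph{Existence.} Theorem \ref{thm1} and uniqueness give a physical solution on a maximal interval $[0,T^*)$. Suppose that $T^*<\infty$.

Take a smooth $\phi$ with $0\le\phi'\le1$, equal to $z$ for $z\le1$ and constant for $z\ge2$. The term $-d\Lambda$ lowers $\phi(Z)$ by at most $d\Lambda$, and each reset raises it by one. It\^o's formula gives
\[
2\ge\EE\phi(Z_t)\ge(1-b)\,e(t)-Ct .
\]
So $e(T^*-)<\infty$, and $Z_{T^*-}$ exists.

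Let $z^*=\inf\{z>0:G(T^*-,z)>0\}$, so that $z^*\le b<1$. The function $G(T^*-,\cdot)$ is right-continuous, has only downward jumps, and is nonpositive at $0$. Hence $G(T^*-,z^*)=0$. Setting $\Delta\Lambda(T^*)=z^*$ therefore extends the physical solution to $[0,T^*]$.

By \eqref{shift}, $G(T^*,\cdot)$ takes positive values arbitrarily close to $0$. By Proposition \ref{monotone} it is monotone near $0$. So $\mu_{T^*}$ satisfies \eqref{S}, and Theorem \ref{thm1} continues the solution. This contradicts maximality.

\emph{Regularity} follows from Proposition \ref{countable} and from \eqref{local} at $t=0$.
\end{proof}

\subsection{Weak Solution}

\begin{proof}[Proof of Theorem \ref{thm3}]
After the change of clock of Section \ref{constr}, Proposition \ref{ident} shows that a weak solution is the law of a solution of \eqref{sde}. Propositions \ref{unique} and \ref{unique1} give uniqueness.

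If $a_1=0$ and $b\le0$, the solution is that of Theorem \ref{thm1}(ii), so $\Sigma$ is empty. If $a_1=0$ and $b>0$, it is a physical solution without jumps, and Proposition \ref{countable} applies.

If $a_1>0$, then $n\le1/a_1$, so $n$ is smooth for positive times by Lemma \ref{smooth}. The original time is thus a smooth, strictly increasing function of the new time, with derivative $(1-a_1n)/a_0$. By the same lemma, the solution is classical outside the set $\Sigma$ of critical values of this function, which is relatively closed. The critical values of a $C^m$ function of one variable have zero $1/m$-dimensional Hausdorff measure \cite[3.4.3]{Fe}. Since $m$ is arbitrary, $\Sigma$ has dimension zero.
\end{proof}

\appendix
\section{Two Facts on Brownian Motion}

\begin{lemma}\label{app}
Let $\xi$, $\sigma$ and $\gamma$ be as in Section \ref{constr}.
\begin{itemize}
\item[(i)] For $s<t$ and $y>\gamma(s)$, the minimum of $y+\xi_v-\xi_s-\gamma(v)$ over $v\in[s,t]$ is almost surely nonzero.
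\item[(ii)] If $\gamma$ is continuous, then $\sup_{s\le T}R(s,[0,T])<1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\gamma$ is c\`adl\`ag with only upward jumps, so the minimum is attained. Add the drift $\vartheta(\sigma(v)-\sigma(s))$, and let $E_\vartheta$ be the event that the new minimum is zero. On $E_\vartheta$ the minimum is attained at some $v>s$, so every smaller value of $\vartheta$ gives a negative minimum. The events $E_\vartheta$ are therefore disjoint, and one of them is null. By the Cameron--Martin theorem all of them are null.

(ii) By uniform continuity there is $L$ such that $\gamma(v)-\gamma(s)\le\frac12+L(\sigma(v)-\sigma(s))$ for $s\le v\le T$. A neuron reset at time $s$ starts at distance $r(s)\ge1$ above $\gamma(s)$. So it survives up to $T$ with probability at least
\[
\PP\big(\sqrt2B_v>Lv-\tfrac12\ \text{ for all }v\le\sigma(T)\big),
\]
which is positive and independent of $s$.
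\end{proof}

\end{document}
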